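\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\m}[1]{{\protect\underline{#1}}}
\newcommand{\mZ}{\m{\Z}}
\newcommand{\mM}{\m{M}}
\newcommand{\mB}{\m{B}}
\newcommand{\mI}{\m{I}}
\newcommand{\mQ}{\m{Q}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[The slices of $S^{\infty\lambda}\wedge H\mZ$]{A short determination of the slices of $S^{\infty\lambda}\wedge H\mZ$ and $S^{m\lambda}\wedge H\mZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hill, Hopkins and Ravenel describing the slice towers of $S^{\infty\lambda}\wedge H\mZ$ and $S^{m\lambda}\wedge H\mZ$ for odd cyclic $p$-groups. Each layer is a suspension of an Eilenberg--Mac~Lane spectrum in two ways, and the two slice bounds follow by counting dimensions, one from each description. The proof works integrally for every cyclic group of odd order.
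\end{abstract}

\maketitle

\section{Introduction}

The slice filtration of \cite{HHR} is an equivariant refinement of the Postnikov filtration, with regular representation spheres in the role of ordinary ones. It does not commute with suspension by a general representation, and so even the suspensions of the $0$-slice $H\mZ$ have interesting towers. We use the filtration in its original form.

\begin{defn}
A \emph{slice cell of dimension $q|K|-\epsilon$} is a $G$-spectrum $G_+\wedge_K S^{q\rho_K-\epsilon}$, where $\rho_K$ is the real regular representation of $K\subseteq G$, $q\in\Z$ and $\epsilon\in\{0,1\}$. We write $X\geq d$ if $X$ can be built by homotopy colimits and extensions from slice cells of dimension at least $d$. We write $X\leq d$ if $[\Sigma^iT,X]^G=0$ for all $i\geq0$ and all slice cells $T$ of dimension greater than $d$. A \emph{$d$-slice} satisfies both conditions.
\end{defn}

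For $G=C_{p^n}$ with $p$ odd and $\lambda$ a faithful plane rotation, Hill, Hopkins and Ravenel \cite{HHR17} determined the slice towers of $S^{\infty\lambda}\wedge H\mZ$ and $S^{m\lambda}\wedge H\mZ$. We reprove their results as Theorems~\ref{thm:main} and~\ref{thm:finite}. Other suspensions have been treated by Yarnall \cite{Yarnall} for $C_{p^n}$, by Angeltveit \cite{Angeltveit} for $C_p$, and by Ghosh \cite{Ghosh} for $C_{pq}$.

The problem is to construct the layers $\Sigma^{V_j}H\mB$ of a tower and to show that they are $\geq 2j$ and $\leq 2j$. Hill and Yarnall \cite{HY} have since reduced lower bounds of this kind to a count of dimensions. There remain the construction, made in \cite{HHR17} with a double complex of Mackey functors, and the upper bound, obtained there from a Bredon cohomology calculation, $2\rho$-periodicity and a division into cases. The finite suspensions then need a further argument.

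Here the layers are constructed from the fact that a $2$-sphere modulo a finite rotation group is a $2$-sphere. The construction presents each of them in a second way,
\[
\Sigma^{V_j}H\mB\simeq\Sigma^{V_{j+1}-2}H\mQ .
\]
The left side is $\geq 2j$ and the right side is $\leq 2j$ \emph{whatever the Mackey functors $\mB$ and $\mQ$ may be}. The upper bound therefore needs no calculation with coefficients, and the finite and infinite suspensions can be handled together.

Double descriptions of slices have appeared before. Angeltveit passes between two such descriptions in his towers for $C_p$ \cite{Angeltveit}. Sulyma \cite{Sulyma} gives two formulas for each regular slice of the topological Hochschild homology of a perfectoid ring, and his slice covers are likewise suspensions by sums of characters.

Throughout, $G$ is a finite cyclic group, and it has odd order in \S\ref{sec:infinite} and \S\ref{sec:finite}. We work integrally. For $G=C_{p^n}$ every argument is unchanged if $\Z$ is replaced by $\Z_{(p)}$, which is the convention of \cite{HHR17}. No result of that paper is used.

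\subsection{Rotations and their spheres}
Regard $G$ as a subgroup of the unit circle. For $r\geq1$, let $\lambda(r)$ be the complex line on which $g$ acts by $g^r$, and put $\lambda=\lambda(1)$. Dimensions are always real. A subgroup $K$ acts on $\lambda(r)$ through a rotation group of order
\[
e_r(K)=|K|/\gcd(r,|K|).
\]
Cutting along meridians gives a cell structure
\begin{equation}\label{eq:cells}
S^{\lambda(r)}=S^0\cup (G/N_+\wedge e^1)\cup (G/N_+\wedge e^2),\qquad N=\ker\lambda(r).
\end{equation}
In particular, if a Mackey functor $\mM$ vanishes on the subgroups of $N$, then $S^0\subset S^{\lambda(r)}$ induces an equivalence
\begin{equation}\label{eq:absorb}
H\mM\simeq\Sigma^{\lambda(r)}H\mM .
\end{equation}
Taking $r=1$ and iterating, we see that $H\mM\simeq S^{m\lambda}\wedge H\mM$ for $0\leq m\leq\infty$ whenever $\mM(G/e)=0$.

\subsection{Slice bounds}
We need only the formal properties of the filtration \cite[\S4]{HHR}. Induction from a subgroup preserves the condition $\geq d$, and so does smashing with a connective, that is $(-1)$-connected, spectrum. The condition $\leq d$ is closed under extensions. A cofiber sequence $X'\to X\to X''$ with $X'\geq d$ and $X''\leq d-1$ is the canonical sequence $P_dX\to X\to P^{d-1}X$. The $d$-slice of $X$ is the cofiber of $P_{d+1}X\to P_dX$.

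Part (1) of the next lemma is a special case of the criterion of Hill and Yarnall \cite{HY}, in the indexing of Wilson \cite{Wilson}. We include the isotropy separation argument, which is brief for spheres.

\begin{lemma}\label{lem:bounds}
Let $W$ be a virtual representation of $G$.
\begin{enumerate}
\item If $\dim W^K\geq\floor{d/|K|}$ for all $K\subseteq G$, then $S^W\wedge X\geq d$ for every connective $X$.
\item If $\dim W^K<\floor{(d+1)/|K|}$ for all $K\subseteq G$, then $\Sigma^WH\mM\leq d$ for every Mackey functor $\mM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $S^W\geq d$. Let $\cP$ be the family of proper subgroups and consider
\[
E\cP_+\wedge S^W\to S^W\to\tilde E\cP\wedge S^W .
\]
The first term is built from spectra $G_+\wedge_KS^{W+i}$ with $K$ proper and $i\geq0$, so it is $\geq d$ by induction on $|G|$. The last term depends only on $w=\dim W^G$, so it is $\tilde E\cP\wedge S^{(w+1)\rho_G-1}$. This is $\geq d$ because $(w+1)|G|-1\geq d$.

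(2) Let $T=G_+\wedge_KS^{q\rho_K-\epsilon}$ have dimension at least $d+1$. For $J\subseteq K$,
\[
\dim(q\rho_K-\epsilon)^J=\floor*{\frac{q|K|-\epsilon}{|J|}}\geq\floor*{\frac{d+1}{|J|}}>\dim W^J .
\]
Put $U=q\rho_K-\epsilon-W$. By (1), the $K$-spectrum $S^{U-1}$ is $\geq0$. Slice cells of nonnegative dimension are suspension spectra, so $S^{U-1}$ is connective. Hence $[\Sigma^iT,\Sigma^WH\mM]^G=[S^{U+i},H\mM]^K=0$ for $i\geq0$.
\end{proof}

\section{The cast: two families of \texorpdfstring{$\mZ$}{Z}-modules}

In the constant Mackey functor $\mZ$, restrictions are identities and transfers multiply by the index. A function $f$ on subgroups thus defines a subfunctor $G/K\mapsto f(K)\Z$ provided that $f(J)\mid f(K)\mid[K:J]f(J)$ for $J\subseteq K$. Both $e_r(K)$ and $\gcd(r,|K|)$ have this property.

\begin{defn}
Let $\mI(r)$ be the subfunctor and $\mB(r)$ the quotient of $\mZ$ given by
\[
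\mI(r)(G/K)=e_r(K)\Z,\qquad \mB(r)(G/K)=\Z/\gcd(r,|K|).
\]
Noting that $\mI(s)\subseteq\mI(r)$ when $s\mid r$, put $\mQ(r)=\mI(r)/\mI(1)$.
\end{defn}

Both $\mB(r)$ and $\mQ(r)$ vanish at $G/e$. For $G=C_{p^n}$, the functor $\mB(r)$ is the one called $\mB_k$ in \cite{HHR17}, where $k=v_p(r)$, and $\mQ(r)$ is the one called $\mB_{k,0}^*$. (As there, an index exceeding $n$ is read as $n$.) The ideals $\mI(r)$ and their quotients are studied for general cyclic groups by Dugger and Hazel \cite{DH1,DH2}. Here are the Lewis diagrams for $G=C_{p^2}$ and $r=p$.
\[
\xymatrix@R=5mm@C=16mm{
\mI(1) & \mI(p) & \mQ(p) & \mB(p)\\
\Z\ar@/_/[d]_{p} & \Z\ar@/_/[d]_{p} & \Z/p\ar@/_/[d]_{0} & \Z/p\ar@/_/[d]_{1}\\
\Z\ar@/_/[d]_{p}\ar@/_/[u]_{1} & \Z\ar@/_/[d]_{1}\ar@/_/[u]_{1} & \Z/p\ar@/_/[d]\ar@/_/[u]_{1} & \Z/p\ar@/_/[d]\ar@/_/[u]_{0}\\
\Z\ar@/_/[u]_{1} & \Z\ar@/_/[u]_{p} & 0\ar@/_/[u] & 0\ar@/_/[u]
}
\]

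\section{Suspending by a single rotation}

\subsection{Realizing \texorpdfstring{$\mI(r)$}{I(r)}}
The following equivalence is known. For odd cyclic $p$-groups it is a case of the realization of forms of $\mZ$ in \cite[\S3.1]{HHR17}.

\begin{prop}\label{prop:I}
We have $\Sigma^{2-\lambda(r)}H\mZ\simeq H\mI(r)$.
\end{prop}

\begin{proof}
Bredon cohomology with constant coefficients is the cohomology of the orbit space, so
\[
\pi_i^K\Sigma^{2-\lambda(r)}H\mZ=\tilde H^{2-i}(S^{\lambda(r)}/K;\Z).
\]
The orbit map $S^{\lambda(r)}\to S^{\lambda(r)}/K$ is the self-map $z\mapsto z^{e_r(K)}$ of the Riemann sphere. So the group vanishes for $i\neq0$, and for $i=0$ restriction to the trivial subgroup identifies it with $e_r(K)\Z\subseteq\Z$. Here $G$ acts trivially on $\Z$, since rotations preserve orientation. As the restrictions are injective, the double coset formula forces the transfers to be those of $\mZ$.
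\end{proof}

\subsection{A cofiber sequence realizing \texorpdfstring{$H\mB(r)$}{HB(r)}}
We give each $S^{\lambda(r)}$ its complex orientation.

\begin{prop}\label{prop:B}
Up to homotopy there is a unique map $\Sigma^{\lambda(r)}H\mZ\to\Sigma^\lambda H\mZ$ of underlying degree one. Its cofiber is
\[
H\mB(r)\simeq\Sigma^{\lambda(r)-2}H\mQ(r).
\]
\end{prop}

This is the map denoted $u_\lambda/u_{\lambda(r)}$ in \cite{HHR17}, and we keep that name.

\begin{proof}
By Proposition~\ref{prop:I}, the functor $\Sigma^{\lambda+\lambda(r)-2}H(-)$ identifies homomorphisms $\mI(1)\to\mI(r)$ with homotopy classes of maps $\Sigma^{\lambda(r)}H\mZ\to\Sigma^\lambda H\mZ$. Such a homomorphism is determined by its value at $G/e$, and the inclusion is the one of degree one. By \eqref{eq:absorb}, the cofiber of the resulting map is
\[
C=\Sigma^{\lambda+\lambda(r)-2}H\mQ(r)\simeq\Sigma^{\lambda(r)-2}H\mQ(r).
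\]
As a cofiber of connective spectra, $C$ is connective. Since $S^{\lambda(r)}$ is two-dimensional, $C$ has no homotopy in positive degrees. It is therefore an Eilenberg--Mac~Lane spectrum, and we have an exact sequence
\[
0\to\m{\pi}_0\Sigma^{\lambda(r)}H\mZ\to\m{\pi}_0\Sigma^{\lambda}H\mZ\to\m{\pi}_0C\to0 .
\]
By \eqref{eq:cells}, $\m{\pi}_0\Sigma^{\lambda(r)}H\mZ$ is the quotient of $\mZ$ whose value at $G/K$ is the cokernel $\Z/e_r(K)$ of the transfer from $K\cap N$. Using this for $r$ and for $1$, we find that $\m{\pi}_0C$ is a quotient of $\mZ$ of order $e_1(K)/e_r(K)=\gcd(r,|K|)$ at $G/K$. The only such quotient is $\mB(r)$.
\end{proof}

\section{The slices of \texorpdfstring{$S^{\infty\lambda}\wedge H\mZ$}{the infinite suspension}}\label{sec:infinite}

Let $G$ have odd order, and write $L=S^{\infty\lambda}\wedge H\mZ$.

\subsection{The representations \texorpdfstring{$V_j$}{Vj}}
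Following \cite{HHR17}, put $V_0=0$ and
\[
V_j=\lambda(1)\oplus\lambda(3)\oplus\dots\oplus\lambda(2j-1).
\]
A subgroup $K$ fixes $\lambda(r)$ if $|K|$ divides $r$, and otherwise fixes only the origin. Since $|K|$ is odd, the number of odd multiples of $|K|$ in $[1,d]$ is $\ceil{q/2}$, where $q=\floor{d/|K|}$. Twice this number is $q$ or $q+1$. Taking $d=2j$ and $d=2j+1$ gives
\begin{equation}\label{eq:count}
\dim V_j^K\geq\floor*{\frac{2j}{|K|}},\qquad
\dim(V_{j+1}-2)^K<\floor*{\frac{2j+1}{|K|}} .
\end{equation}

\subsection{Two families of slices}

\begin{prop}\label{prop:slices}
For $j\geq0$, both $\Sigma^{V_j}H\mB(2j+1)$ and $\Sigma^{V_j}H\mZ$ are $2j$-slices.
\end{prop}

\begin{proof}
Since $V_{j+1}=V_j+\lambda(2j+1)$, Propositions~\ref{prop:B} and~\ref{prop:I} give
\begin{align*}
\Sigma^{V_j}H\mB(2j+1)&\simeq\Sigma^{V_{j+1}-2}H\mQ(2j+1),\\
\Sigma^{V_j}H\mZ&\simeq\Sigma^{V_{j+1}-2}H\mI(2j+1).
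\end{align*}
By \eqref{eq:count} and Lemma~\ref{lem:bounds}, the left sides are $\geq2j$ and the right sides are $\leq2j$.
\end{proof}

\subsection{The tower}\label{subsec:tower}
Fix $0\leq m\leq\infty$. For integers $j\geq0$, set
\[
X_j=\begin{cases}
S^{(m-j)\lambda}\wedge\Sigma^{V_j}H\mZ & j\leq m,\\
* & j>m,
\end{cases}
\]
where $\infty-j=\infty$. For $j<m$, Proposition~\ref{prop:B} gives a cofiber sequence
\begin{equation}\label{eq:step}
\Sigma^{V_{j+1}}H\mZ\xrightarrow{\ u_\lambda/u_{\lambda(2j+1)}\ }\Sigma^{V_j+\lambda}H\mZ\to\Sigma^{V_j}H\mB(2j+1).
\end{equation}
Smashing with $S^{(m-j-1)\lambda}$ leaves the third term unchanged, by \eqref{eq:absorb}, and yields
\[
X_{j+1}\to X_j\to\Sigma^{V_j}H\mB(2j+1).
\]
If $m$ is finite, the cofiber of $X_{m+1}\to X_m$ is $\Sigma^{V_m}H\mZ$.

By Proposition~\ref{prop:slices}, the cofiber of $X_{j+1}\to X_j$ is thus a $2j$-slice for every $j$. The cofiber of $X_j\to X_0$ is a finite iterated extension of the earlier ones, so it is $\leq2j-2$. On the other hand, $X_j\geq2j$ by \eqref{eq:count} and Lemma~\ref{lem:bounds}. Therefore
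\begin{equation}\label{eq:covers}
X_j\simeq P_{2j}X_0\simeq P_{2j-1}X_0 ,
\end{equation}
compatibly with the maps to $X_0$. There are no negative slices, since $X_0\geq0$. For $m=\infty$ we have proved the main theorem of \cite[\S5.3]{HHR17}, now for every cyclic group of odd order.

\begin{theorem}\label{thm:main}
The negative slices and the odd slices of $L$ are contractible. For $j\geq0$ we have $P_{2j}L\simeq\Sigma^{V_j}L$, and the $2j$-slice of $L$ is
\[
\Sigma^{V_j}H\mB(2j+1).
\]
The maps in the tower are obtained by smashing \eqref{eq:step} with $S^{\infty\lambda}$.

In particular, for $G=C_{p^n}$ the $d$-slice is contractible unless $d$ is even and $d\equiv-1\bmod p$. If $2j=ap^k-1$ with $a$ positive, odd and prime to $p$, then the $2j$-slice is $\Sigma^{V_j}H\mB_k$.
\end{theorem}

The $2\rho_G$-periodicity of the tower can be read off from the answer, since $V_{j+|G|}=V_j+2\rho_G$ and $\mB(r)$ depends only on $r$ modulo $|G|$.

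\section{The slices of \texorpdfstring{$S^{m\lambda}\wedge H\mZ$}{the finite suspensions}}\label{sec:finite}

For finite $m$, the same statement \eqref{eq:covers} is the result of \cite[\S6]{HHR17}.

\begin{theorem}\label{thm:finite}
For $0\leq j\leq m<\infty$,
\[
P_{2j}(S^{m\lambda}\wedge H\mZ)\simeq\Sigma^{V_j+(m-j)\lambda}H\mZ .
\]
The $2j$-slice is $\Sigma^{V_j}H\mB(2j+1)$ for $0\leq j<m$, the $2m$-slice is $\Sigma^{V_m}H\mZ$, and all other slices are contractible. The top slice maps to $S^{m\lambda}\wedge H\mZ$ by $\prod_{j=1}^{m}u_\lambda/u_{\lambda(2j-1)}$.
\end{theorem}

The inclusions $S^{(m-j)\lambda}\subset S^{\infty\lambda}$ map this tower to that of $L$. By \eqref{eq:absorb} they are equivalences on the layers with $j<m$, so $S^{m\lambda}\wedge H\mZ\to L$ becomes an equivalence after applying $P^{2m-1}$.

For example, when $G=C_{27}$ the spectrum $S^{8\lambda}\wedge H\mZ$ has four nontrivial slices. They are $\Sigma^{V_1}H\mB_1$, $\Sigma^{V_4}H\mB_2$, $\Sigma^{V_7}H\mB_1$ and $\Sigma^{V_8}H\mZ$, in dimensions $2$, $8$, $14$ and $16$.

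\section{Groups of even order}

We close with an extension that is not needed above. Oddness entered only through the count \eqref{eq:count}, and for $L$ a different sequence of representations removes the restriction. Let $G$ be any finite cyclic group, and put
\[
U_d=\bigoplus_{d/2<r\leq d}\lambda(r),\qquad
s(d)=\begin{cases}1&d\text{ odd},\\ d/2&d\text{ even}.\end{cases}
\]

\begin{theorem}
For $d\geq1$ we have $P_dL\simeq\Sigma^{U_d}L$, and the $(d-1)$-slice of $L$ is $\Sigma^{U_d-2}H\big(\mI(d)/\mI(s(d))\big)$.
\end{theorem}

\begin{proof}
Write $s=s(d)$ and $\mM=\mI(d)/\mI(s)$. With $q=\floor{d/|K|}$, the dimension of $U_d^K$ is $2(q-\floor{q/2})$, which is $q$ or $q+1$. Lemma~\ref{lem:bounds} gives $\Sigma^{U_d}L\geq d$ and $\Sigma^{U_d-2}H\mM\leq d-1$.

Apply $S^{\infty\lambda}\wedge\Sigma^{U_d+\lambda(s)-2}H(-)$ to $\mI(s)\to\mI(d)\to\mM$. The functor $\mM$ vanishes on the subgroups of $\ker\lambda(s)$, and $U_d+\lambda(s)-\lambda(d)$ is $U_{d-1}$ or $U_{d-1}+\lambda$. So Proposition~\ref{prop:I} and \eqref{eq:absorb} identify the result with a cofiber sequence
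\[
\Sigma^{U_d}L\to\Sigma^{U_{d-1}}L\to\Sigma^{U_d-2}H\mM .
\]
Since $U_0=0$, the cofiber of $\Sigma^{U_d}L\to L$ is $\leq d-1$, and we conclude as in \S\ref{subsec:tower}.
\end{proof}

When $|G|$ is even, odd slices do occur. For $G=C_2$ the nontrivial slices lie in dimensions $4i+1$, one for each of the groups $\pi_{2i}\Phi^{C_2}H\mZ=\Z/2$.

\begin{thebibliography}{99}

\bibitem{Angeltveit}
V.~Angeltveit, \emph{The slice spectral sequence for the cyclic group of order $p$}, arXiv:2111.06559.

\bibitem{DH1}
D.~Dugger and C.~Hazel, \emph{Mackey homological algebra over cyclic groups}, arXiv:2602.18670.

\bibitem{DH2}
D.~Dugger and C.~Hazel, \emph{The Bredon equivariant cohomology of a point for cyclic groups}, arXiv:2602.18680.

\bibitem{Ghosh}
S.~Ghosh, \emph{Slice filtration of certain $C_{pq}$-spectra}, New York J. Math. \textbf{28} (2022), 1399--1418.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

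\bibitem{HHR17}
M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{The slice spectral sequence for certain $RO(C_{p^n})$-graded suspensions of $H\mZ$}, Bol. Soc. Mat. Mex. \textbf{23} (2017); arXiv:1510.06056. Section numbers refer to the arXiv version.

\bibitem{HY}
M.~A. Hill and C.~Yarnall, \emph{A new formulation of the equivariant slice filtration with applications to $C_p$-slices}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3605--3614.

\bibitem{Sulyma}
Y.~J.~F. Sulyma, \emph{A slice refinement of B\"okstedt periodicity}, arXiv:2007.13817.

\bibitem{Wilson}
D.~Wilson, \emph{On categories of slices}, arXiv:1711.03472.

\bibitem{Yarnall}
C.~Yarnall, \emph{The slices of $S^n\wedge H\mZ$ for cyclic $p$-groups}, arXiv:1510.02077.

\end{thebibliography}

\end{document}
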